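\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\oA}{\bar A}
\newcommand{\wP}{\widehat P}
\newcommand{\ox}{\otimes}
\newcommand{\lt}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{The K-theory of isotropy actions without spectral sequences}
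\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carlson's structure theorem for the equivariant K-theory of the isotropy action of $H$ on $G/H$, with its original hypotheses and coefficients.

The isomorphism is written down explicitly and checked with Gysin sequences and the five lemma, so no spectral sequence or extension problem arises. Hodgkin's computation of $K^*G$ is not assumed, and comes out as the case $H=1$.
\end{abstract}

\section{Introduction}

The complex K-theory of a compact, connected Lie group $G$ with free abelian fundamental group is an exterior algebra, by a theorem of Hodgkin~\cite{Ho67}. The K\"unneth spectral sequence he went on to construct~\cite{Ho75} has become the standard route to the K-theory of homogeneous spaces. It underlies, for instance, the computations for symmetric spaces~\cite{Mi} and for the conjugation action of $G$ on itself~\cite{BZ}.

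For the \emph{isotropy action}, that of a subgroup $H$ on $G/H$ by left translation, Carlson and Fok~\cite{CF,Fok} used rational K-theory to characterize equivariant formality. The integral structure theorem is due to Carlson~\cite[Thm.~A]{Ca}. We write $R(G;k)=RG\ox k$ for the complex representation ring with coefficients in $k$ and $I(G;k)$ for its augmentation ideal.

\begin{restatable}[Carlson]{thmx}{MAIN}\label{thm:main}
Let $G$ be a compact, connected Lie group with $\pi_1G$ free abelian, $H$ a closed, connected subgroup, and $k$ a subring of $\Q$. Suppose that the restriction $R(G;k)\to R(H;k)$ has kernel generated by a regular sequence and that $R(H;k)$ is flat over its image. Then the image of $K^*(G/H;k)\to K^*(G;k)$ is an exterior $k$-algebra $\Lambda\wP$ on $\rk G-\rk H$ odd generators, and there are isomorphisms of $\Z/2$-graded rings
\begin{align*}
K_H^*(G/H;k)&\cong R(H;k)\ox_{R(G;k)}R(H;k)\ox_k\Lambda\wP,\\
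K^*(G/H;k)&\cong k\ox_{R(G;k)}R(H;k)\ox_k\Lambda\wP.
\end{align*}
The first is an isomorphism of $R(H;k)$-algebras, with $R(H;k)$ acting on the left factor. Together they identify the forgetful map with reduction modulo $I(H;k)$.
\end{restatable}

Carlson's proof, the only one we know of, identifies the $E_2$ page of Hodgkin's spectral sequence, deduces collapse from its multiplicative structure, solves the extension problem, and counts generators by comparison with cohomology. It rests on the convergence theorem of Hodgkin, Snaith, and McLeod~\cite{Ho75,Sn,Mc}, whose long proof is surveyed in~\cite[\S4]{Ca}.

We will instead write down a map and show directly that it is bijective. Each term $\rho_j$ of the regular sequence determines an odd class $\beta(\rho_j)$ on $G/H$ (Definition~\ref{def:theta}). Multiplying these classes by homogeneous vector bundles gives the map $\Theta_L$ of the following statement, which treats both isomorphisms of Theorem~\ref{thm:main} at once.

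\begin{restatable}{thmx}{EXPLICIT}\label{thm:explicit}
Under the hypotheses of Theorem~\ref{thm:main}, for every closed, connected subgroup $L$ of $H$, the map
\[
\Theta_L\colon R(L;k)\ox_{R(G;k)}R(H;k)\ox_k\Lambda\wP\lt K_L^*(G/H;k)
\]
is an isomorphism of $\Z/2$-graded $R(L;k)$-algebras.
\end{restatable}

The idea is to cone off the $\rho_j$ in the K-theory spectrum and compare the result, tensored up to $R(H;k)$, with the K-theory of $G/H$. Over a maximal torus of $G$ the $\rho_j$ are still regular, and the two agree. By the five lemma they continue to agree as we discard circle factors. On reaching a torus in $H$ the $\rho_j$ have become zero, so the cones split and the exterior algebra appears.

The topological inputs are the Thom isomorphism, Atiyah's holomorphic induction, and the existence of a category of modules over the K-theory spectrum of a torus. The last is the one ingredient of a different kind from those behind Carlson's proof, and we use it only to form cones and smash products. We also quote classical facts about representation rings (Theorem~\ref{thm:rep}). No K\"unneth theorem is assumed.

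Several of the ideas have precedents. Reduction to a maximal torus goes back in this setting to Snaith~\cite{Sn}, and descent through a torus one circle at a time occurs in the work of Rosenberg and Schochet~\cite{RS}. Lemma~\ref{lem:flag} is essentially McLeod's theorem~\cite{Mc}, which we reprove by the duality argument of Kazhdan and Lusztig~\cite[\S1]{KL}. Quotients of ring spectra by regular sequences, and the exterior algebras they produce, are familiar from~\cite[Ch.~V]{EKMM} and~\cite{Str,JW}. Mathew, Naumann, and Noel~\cite[\S8]{MNN} reinterpret Hodgkin's spectral sequence in terms of module spectra, drawing on the classical work; we do not use their theorem. For $H=1$, Baraglia and Hekmati~\cite{BH} also pass from the flag manifold to $K^*G$ without the K\"unneth theorem, by means of T-duality and a twisted Atiyah--Hirzebruch spectral sequence. Our contribution is the comparison in Proposition~\ref{prop:torus}.

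Section~\ref{sec:torus} contains two lemmas on maximal tori. In Section~\ref{sec:koszul} we define $\Theta_L$ and show it is bijective when $L$ is a torus, and in Section~\ref{sec:main} we deduce both theorems.

\section{Restriction to a maximal torus}\label{sec:torus}

This section states the classical results we need and computes the K-theory of $G/H$ with respect to a maximal torus of $G$.

\begin{notation}
Throughout, $G$, $H$, and $k$ are as in Theorem~\ref{thm:main}. \emph{From now on all K-groups and representation rings have coefficients in $k$}, which we drop from the notation. We set
\[
X=G/H,\qquad A=RG,\qquad B=RH,\qquad \fa=\ker(A\to B),\qquad \oA=A/\fa,
\]
and fix a regular sequence $\rho_1,\dots,\rho_n$ generating $\fa$. Thus $B$ is flat over $\oA$. We have $K_G^0X=B$ and $K_G^{-1}X=0$, so $B$ acts by restriction on $K_L^*X$ for every closed subgroup $L$ of $G$. For this and other basic properties of equivariant K-theory, see Segal~\cite{Se}.
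\end{notation}

\begin{theorem}[Atiyah]\label{thm:atiyah}
Let $j\colon S\to L$ be the inclusion of a maximal torus in a compact, connected Lie group. Holomorphic induction is a $K_L^*Y$-linear map $j_*\colon K_S^*Y\to K_L^*Y$, natural in the compact $L$-space $Y$, with $j_*1=1$ \textup{\cite[Prop.~4.9]{At}}.
\end{theorem}

When $Y$ is a point, $j_*$ is given by Weyl's character formula, so the next theorem is purely algebraic. It is through this theorem alone that the hypothesis on $\pi_1G$ enters. Theorems~\ref{thm:atiyah} and~\ref{thm:rep}(b) can be found in the form used here in~\cite[\S\S2,\,4]{HLS}.

\begin{theorem}\label{thm:rep}
Let $T$ be a maximal torus of $G$, with Weyl group $W$.
\begin{enumerate}
\item[\textup{(a)}] The ring $A$ is the tensor product of a polynomial ring and a Laurent polynomial ring over $k$, in $\rk G$ variables altogether \textup{\cite[Prop.~11.1]{Ho75}}.
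\item[\textup{(b)}] The $A$-module $RT$ is free of rank $|W|$ \textup{\cite{Pi,St}}, and has bases $(a_w)$ and $(a^w)$ such that $j_*(a^va_w)=\delta_{vw}$ \textup{\cite[Prop.~1.6]{KL}}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:retract}
In the situation of Theorem~\ref{thm:atiyah}, let $\theta\colon M\to K_L^*Y$ be a map of $RL$-modules. If its $RS$-linear extension $\theta'\colon RS\ox_{RL}M\to K_S^*Y$ is bijective, then so is $\theta$.
\end{lemma}

\begin{proof}
We have $\theta'(1\ox m)=j^*\theta(m)$ and $j_*\theta'(r\ox m)=\theta\big(j_*(r)m\big)$. As $j_*1=1$, these equations exhibit $\theta$ as a retract of $\theta'$.
\end{proof}

\begin{lemma}\label{lem:flag}
For a maximal torus $T$ of $G$, the product map $RT\ox_AB\to K_T^*X$ is bijective.
\end{lemma}

\begin{proof}
Under the isomorphisms $K_T^*(G/H)\cong K_{T\times H}^*G\cong K_H^*(T\backslash G)$, the map is induced by $G\to *$. By Lemma~\ref{lem:retract} for the $H$-space $T\backslash G$, we may therefore assume $H$ is a torus. Then $T\backslash G$ has a Bruhat decomposition whose $|W|$ cells are complex representations of $H$. By the Thom isomorphism, $K_H^*(T\backslash G)$ is thus a free $B$-module of rank $|W|$, concentrated in even degree. The same is true of $RT\ox_AB$.

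It now suffices to find a $B$-linear left inverse. Using $j_*\colon K_T^*X\to K_G^*X=B$, take $y\mapsto\sum_w a_w\ox j_*(a^wy)$. This sends $a_vb$ to $\sum_w a_w\ox j_*(a^wa_v)b=a_v\ox b$.
\end{proof}

\section{The comparison map}\label{sec:koszul}

Here we define $\Theta_L$ and carry out the main step of the proof.

\begin{definition}\label{def:theta}
Let $CX$ be the cone on $X$. Because $K_G^{-1}X=0$, the exact sequence of the pair identifies $K_G^0(CX,X)$ with $\fa$. A closed subgroup $L$ of $H$ fixes a point of $X$, so $RL\to K_L^0X$ is injective and the coboundary $\delta\colon K_L^{-1}X\to K_L^0(CX,X)$ is bijective. We obtain an $A$-linear map
\[
\beta\colon\ \fa=K_G^0(CX,X)\lt K_L^0(CX,X)\xrightarrow{\ \delta^{-1}\ }K_L^{-1}X.
\]
(This is a form of Hodgkin's difference construction; compare~\cite[pp.~77--79]{Ho75} and~\cite[\S3]{Ca}.)

Let $\wP$ be the free $k$-module on symbols $z_1,\dots,z_n$ of odd degree. For $J\subseteq\{1,\dots,n\}$, put $z_J=\prod_{j\in J}z_j$ and $\beta_J=\prod_{j\in J}\beta(\rho_j)$, with factors in increasing order. Define an $RL$-linear map
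\[
\Theta_L\colon RL\ox_AB\ox_k\Lambda\wP\lt K_L^*X,\qquad r\ox b\ox z_J\longmapsto r\,b\,\beta_J.
\]
Both $\beta$ and $\Theta_L$ commute with restriction to subgroups of $L$. Note that $RL\ox_AB=RL\ox_{\oA}B$.
\end{definition}

\begin{discussion}
For a torus $T$, equivariant K-theory is represented by a commutative ring $T$-spectrum~\cite{Jo}, \cite[\S6.4]{Sch}. Let $\bK$ be the result of inverting in it the primes which are units in $k$. For a subtorus $L$, the homotopy category $\cD_L$ of $\bK$-modules in genuine $L$-spectra is triangulated, with an exact smash product $\wedge$ whose unit is $\bK$. Composition and smash product are bilinear over $[\bK,\bK]_L=RL$, and restriction $\cD_T\to\cD_L$ preserves triangles and smash products. We write $\pi_m^LM=[\Sigma^m\bK,M]_L$, and regard $\pi_*^LM$ as $\Z/2$-graded by Bott periodicity.

Suppose the subtorus $L'$ is the kernel of a nontrivial character $\chi$ of $L$. Then $L/L'$ is the unit circle of $\chi$, so there is a cofiber sequence $(L/L')_+\to S^0\to S^\chi$. The Thom isomorphism identifies the free $\bK$-module on $S^\chi$ with $\Sigma^2\bK$. Mapping into $M$ thus gives the exact \emph{Gysin sequence}
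\begin{equation}\label{eq:gysin}
\pi_{m+2}^LM\lt\pi_m^LM\lt\pi_m^{L'}M\lt\pi_{m+1}^LM\lt\pi_{m-1}^LM,
\end{equation}
which is natural in $M\in\cD_T$ and in particular $RT$-linear.
\end{discussion}

\begin{proposition}\label{prop:torus}
For every torus $S$ in $H$, the map $\Theta_S$ is bijective.
\end{proposition}

\begin{proof}
Choose a maximal torus $T$ of $G$ containing $S$. Let $E$ and $F$ be the spectra of maps to $\bK$ from $X_+$ and $CX/X$ respectively. Then $E$ is a ring in $\cD_T$, and
\[
\pi_m^LE=K_L^{-m}X,\qquad \pi_m^LF=K_L^{-m}(CX,X).
\]
Each $\rho_j\in\fa=K_G^0(CX,X)$ restricts to a class $\tilde\rho_j\in\pi_0^TF$. Let $Q_j$ be the cone of $\rho_j\colon\bK\to\bK$, and complete the commutative left square below to a map of triangles:
\begin{equation}\label{eq:triangles}
\begin{gathered}
\xymatrix@C=3em{
\bK\ar[r]^{\rho_j}\ar[d]_{\tilde\rho_j}&\bK\ar[r]^{i_j}\ar@{=}[d]&Q_j\ar[r]^{p_j}\ar@{-->}[d]^{u_j}&\Sigma\bK\ar[d]^{\Sigma\tilde\rho_j}\\
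F\ar[r]&\bK\ar[r]_{1}&E\ar[r]_{\delta}&\Sigma F.
}
\end{gathered}
\end{equation}
Set $Q=Q_1\wedge\dots\wedge Q_n$, and multiply the $u_j$ to obtain $u\colon Q\to E$.

\smallskip
\emph{The ideal $\fa$ annihilates $Q$.}
Multiplication by $\rho_j$ on $Q_j$ vanishes on precomposition with $i_j$, so it factors as $p_j$ followed by an element of $\pi_1^TQ_j$. This group is the annihilator of $\rho_j\neq0$ in the domain $RT$, which is zero. So $\rho_j$ acts as zero on $Q_j$, and hence on $Q$. For each subtorus $L$ of $T$ we may therefore define
\[
\phi_L\colon(\pi_*^LQ)\ox_{\oA}B\lt K_L^*X,\qquad q\ox b\longmapsto b\cdot u_*q.
\]

\emph{The map $\phi_T$ is bijective.}
As $RT$ is free over $A$, the $\rho_j$ form a regular sequence in $RT$. Smashing with $Q_j$ cones off multiplication by $\rho_j$, so by induction on the number of factors,
\[
\pi_*^TQ=RT/(\rho_1,\dots,\rho_n)=RT\ox_A\oA.
\]
The generator is $i_1\wedge\dots\wedge i_n$, which $u$ takes to $1$. Hence $\phi_T$ is the isomorphism of Lemma~\ref{lem:flag}.

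\smallskip
\emph{The map $\phi_S$ is bijective.}
Because $B$ is flat over $\oA$, the sequence~\eqref{eq:gysin} for $Q$ remains exact on applying $-\ox_{\oA}B$. For each $b\in B$ the product $b\cdot u$ is a morphism $Q\to E$ in $\cD_T$, so $\phi_L$ and $\phi_{L'}$ map the resulting sequence to the sequence~\eqref{eq:gysin} for $E$. By the five lemma, if $\phi_L$ is bijective, so is $\phi_{L'}$. As $T/S$ is a torus, finitely many such steps lead from $T$ to $S$.

\smallskip
\emph{The map $\phi_S$ is $\Theta_S$.}
In $\cD_S$ we have $\rho_j=0$. So $p_j$ has a section $e_j$, and $(i_j,e_j)\colon\bK\vee\Sigma\bK\to Q_j$ is an isomorphism. It follows that $\pi_*^SQ$ is free over $RS$ on the $2^n$ smash products $q_J$ whose $j$th factor is $e_j$ for $j\in J$ and $i_j$ otherwise. From~\eqref{eq:triangles} we read off $u_ji_j=1$ and $\delta u_je_j=\Sigma\tilde\rho_j$, and the latter says $u_je_j=\pm\beta(\rho_j)$. Thus $u_*q_J=\pm\beta_J$, and matching $z_J$ with $\pm q_J$ identifies $\Theta_S$ with $\phi_S$.
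\end{proof}

\section{The isotropy action}\label{sec:main}

We can now assemble the two theorems.

\EXPLICIT*

\begin{proof}
For a maximal torus $S$ of $L$, the $RS$-linear extension of $\Theta_L$ is $\Theta_S$. So $\Theta_L$ is bijective by Proposition~\ref{prop:torus} and Lemma~\ref{lem:retract}. Since $RL\ox_{\oA}B$ is flat over $RL$, it has no $2$-torsion, and hence neither does $K_L^*X$. The odd classes $\beta(\rho_j)$ therefore square to zero as well as anticommute, so $\Theta_L$ is multiplicative.
\end{proof}

What remains is to find $n$ and to identify $\Lambda\wP$ with the image in $K^*G$. This comes down to the regularity of $\oA\ox\Q$ at its augmentation ideal, the condition studied in~\cite{CF,Fok}.

\begin{lemma}\label{lem:rank}
Let $I$ be the augmentation ideal of $A$. Then $n=\rk G-\rk H$, and the $\rho_j$ are $k$-linearly independent in $I/I^2$.
\end{lemma}

\begin{proof}
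The hypotheses survive tensoring with $\Q$, so we may take $k=\Q$. Let a subscript $0$ denote localization at the augmentation ideal. By Theorem~\ref{thm:rep}(a), $A_0$ is regular of dimension $\rk G$.

Likewise $B_0$ is regular of dimension $\rk H$. Indeed, $B=(RS)^{W_H}$ for a maximal torus $S$ of $H$ with Weyl group $W_H$. The augmentation ideal of $RS$ is $W_H$-stable, so it is the only prime over that of $B$, and completing gives $\widehat B=(\widehat{RS})^{W_H}$. The exponential identifies $\widehat{RS}$ with the completed symmetric algebra on the rational weight space, whose invariants form a power series ring in $\rk H$ variables by Chevalley's theorem.

The local homomorphism $\oA_0\to B_0$ is flat. Its closed fiber has dimension zero, since $B\subseteq RS$ is a subquotient of the finite $A$-module $RT$. Such a homomorphism preserves dimension and reflects regularity~\cite[Thms.~15.1, 23.7]{Ma}, so $\oA_0=A_0/(\rho_1,\dots,\rho_n)$ is regular of dimension $\rk H$. Because the $\rho_j$ form a regular sequence, this dimension is also $\rk G-n$. The cotangent space of $\oA_0$, which is the quotient of $I/I^2\cong\Q^{\rk G}$ by the span of the $\rho_j$, thus has dimension $\rk G-n$, so the $\rho_j$ are independent.
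\end{proof}

\MAIN*

\begin{proof}
The two isomorphisms are the cases $L=H$ and $L=1$ of Theorem~\ref{thm:explicit}, and $\wP$ has rank $\rk G-\rk H$ by Lemma~\ref{lem:rank}. Since $\Theta_L$ commutes with restriction, the forgetful map is induced by the augmentation $RH\to k$ of the left factor.

By Theorem~\ref{thm:rep}(a), the ideal $I$ is generated by a regular sequence which is a $k$-basis of $I/I^2$. So Theorem~\ref{thm:explicit} also applies to the pair $(G,1)$. The map $\beta'\colon I\to K^{-1}G$ which Definition~\ref{def:theta} assigns to this pair is $A$-linear, hence kills $I^2$, and the theorem says that it induces an isomorphism $\Lambda(I/I^2)\cong K^*G$.

Pullback along $G\to X$ takes $b\in B$ to its virtual dimension, and takes $\beta(\rho_j)$ to $\beta'(\rho_j)$ by naturality of the exact sequence of a pair. The image of $K^*X\to K^*G$ is therefore that of the map $\Lambda\wP\to\Lambda(I/I^2)$ given by $z_j\mapsto\rho_j$. This map of free $k$-modules is rationally injective by Lemma~\ref{lem:rank}, and so is injective.
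\end{proof}

\begin{remark}
The proof needs only that $\rho_1,\dots,\rho_n\in\fa$ be a regular sequence generating $\fa A'$ in the localization $A'=(1+\fa)^{-1}A$. To see this, replace $\pi_*^LQ$ by $(\pi_*^LQ)\ox_AA'$ in Proposition~\ref{prop:torus}. This preserves exactness, and $1+\fa$ already acts as the identity on $K_L^*X$ and on $\pi_*^SQ$. Lemma~\ref{lem:rank} is unaffected because $A_0$ is a localization of $A'$.

Carlson~\cite[\S\S1,\,3]{Ca} raises the question whether the hypothesis on the kernel is needed when $A\to B$ is surjective, and relates it to the Abhyankar--Sathaye conjecture. If $\pi_1H$ is also free abelian, it is not needed. For then $A$ and $B=\oA$ are regular rings, so at each maximal ideal containing $\fa$, any minimal set of generators of $\fa$ is a regular sequence. Hence $\fa/\fa^2$ is projective over $B$, and so is free by Theorem~\ref{thm:rep}(a) for $H$ and Swan's extension of the Quillen--Suslin theorem to Laurent polynomial rings~\cite{Sw}. Since $\fa A'$ lies in the Jacobson radical of $A'$, any lift of a basis will serve as the $\rho_j$.
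\end{remark}

\end{document}
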